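\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
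\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the flatness of degenerate Mishchenko--Fomenko systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kostant, the polynomial algebra of a complex semisimple Lie algebra $\g$ is a free module over its invariants. Ovsienko proved freeness over the larger Gelfand--Zeitlin subalgebra in type $A$, and Moreau proved it over the Mishchenko--Fomenko subalgebra $\F_a$ of a regular element $a\in\g$. This leaves the question of what happens when $a$ degenerates, either to a singular element or to a boundary point of the Vinberg--Shuvalov family of limit subalgebras.

We prove that $\C[\g]$ is free over every Vinberg--Shuvalov limit, in every Lie type. The enveloping algebra is then free over the corresponding commutative subalgebra, and each character of that subalgebra occurs in a finite, non-zero number of simple $\g$-modules. For an arbitrary $a\in\g$, we show that $\g\to\Spec\F_a$ is surjective and equidimensional. Freeness over $\F_a$ therefore holds exactly when $\F_a$ is a polynomial algebra, and in particular for all $a$ in types $A$ and $C$. The proofs use a passage from $\g$ to a Levi subalgebra, with Borel subalgebras that vary along a pencil. Examples show that our hypotheses cannot be dropped.
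\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Context and main results}
A standard way to study modules over a complex semisimple Lie algebra $\g$ is to restrict them to a large commutative subalgebra $\A\subseteq U(\g)$. This works best when $U(\g)$ is free over $\A$, since every character of $\A$ then occurs in some module. Kostant \cite{Kostant} proved freeness over the centre. Ovsienko \cite{Ovsienko,OvsienkoFinite} proved it for the Gelfand--Zeitlin subalgebra in type $A$, and showed that each of its characters occurs in only finitely many simple modules. These results underlie the theory of Gelfand--Zeitlin modules. The geometric content of such a freeness theorem is that the fibres of a classical Hamiltonian system all have the same dimension \cite{FutornyOvsienko}.

In a general Lie type, the main source of large commutative subalgebras is the argument shift method (e.g. \cite{MF,Vinberg,Shuvalov,Rybnikov,FFTL,FutornyMolev,MY,HKRW}). It attaches to each $a\in\g$ the Poisson-commutative subalgebra $\F_a\subseteq\C[\g]$ generated by the functions $x\mapsto f(x+\lambda a)$, where $f$ is invariant and $\lambda\in\C$. Moreau \cite{Moreau} proved that $\C[\g]$ is free over $\F_a$ if $a$ is regular, using her work with Charbonnel on the nilpotent bicone \cite{CM}.

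We address the freeness problem for the degenerate members of this family, which are of two kinds. To obtain the first kind, let a regular element $a(t)$ of a Cartan subalgebra tend to the root hyperplanes as $t\to0$. The algebras $\lim_{t\to 0}\F_{a(t)}$ were studied by Vinberg \cite{Vinberg} and Shuvalov \cite{Shuvalov}, and we call them \textit{limit subalgebras}. They are polynomial algebras in $b$ variables, where $b$ is the dimension of a Borel subalgebra. Each limit subalgebra $\F$ has a \textit{quantization}, meaning a commutative subalgebra $\A\subseteq U(\g)$ that contains the centre and satisfies $\operatorname{gr}\A=\F$ (see \cite{Rybnikov,HKRW}). The Gelfand--Zeitlin subalgebra in type $A$ arises in this way, as does its symplectic analogue \cite{MY}.

Fibre dimensions can jump in a limit, so Moreau's theorem does not apply to these algebras. As far as we know, Ovsienko's example and those deduced from it by semicontinuity are the only proper limits previously treated in arbitrary rank. Our first result treats all of them.

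\begin{thm}\label{Theorem: Limits}
Let $\F\subseteq\C[\g]$ be a limit subalgebra. Its homogeneous free generators form a regular sequence, and $\C[\g]$ is a free $\F$-module. If $\A$ is a quantization of $\F$, then $U(\g)$ is free as a left and as a right $\A$-module.
\end{thm}

We obtain this together with a finer statement. It implies that limit subalgebras are completely integrable on every adjoint orbit, as Panyushev and Yakimova \cite{PYorbits} showed for the Gelfand--Zeitlin subalgebra.

\begin{thm}\label{Theorem: Orbits}
Let $\F$ be a limit subalgebra and $\Orb\subseteq\g$ an adjoint orbit. Every non-empty fibre of $\Orb\to\Spec\F$ has pure dimension $\frac12\dim\Orb$.
\end{thm}

The case of nilpotent orbits lets us carry Ovsienko's finiteness theorem to all Lie types. Given an ideal $\m\subseteq\A$ and a $\g$-module $V$, write $V^{\m}$ for the space of vectors annihilated by $\m$.

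\begin{thm}\label{Theorem: Finiteness}
Let $\A$ be a quantization of a limit subalgebra. There is a constant $C$ such that every maximal ideal $\m\subseteq\A$ satisfies
$$1\leq\sum_V\dim V^{\m}\leq C,$$
where $V$ runs over the isomorphism classes of simple $\g$-modules.
\end{thm}

The second kind of degeneration is the algebra $\F_a$ of a singular element $a$. Kostant's theorem is the case $a=0$. The case of $\mathfrak{gl}_n(\C)$ is the subject of Mutis Cantero's thesis \cite{Mutis}, and to our knowledge it had been settled only in small rank. We prove the following.

\begin{thm}\label{Theorem: Shifts}
Let $\g$ have rank $r$, and let $a\in\g$ be any element, with centralizer $\g_a$.
\begin{itemize}
\item[(i)] The map $\g\to\Spec\F_a$ is surjective, and all of its fibres have pure dimension $\frac12(\dim\g+\dim\g_a)-r$.
\item[(ii)] The $\F_a$-module $\C[\g]$ is free if and only if $\F_a$ is a polynomial algebra. In this case, $U(\g)$ is free over every quantization of $\F_a$.
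\item[(iii)] The conditions in (ii) hold if $a$ is semisimple. They hold for all $a$ if $\g$ has type $A$ or $C$.
\end{itemize}
\end{thm}

Quantizations exist for all $a$ in types $A$ and $C$ \cite{FutornyMolev,MY}. In the other types, we do not attempt to list the non-semisimple elements for which $\F_a$ is polynomial. Some condition is needed there, and one also cannot allow $a(t)$ to leave the Cartan subalgebra in Theorem \ref{Theorem: Limits}.

\begin{prop}\label{Proposition: Sharp}
There is a curve $a(t)$ in $\g=\sln_4(\C)$, regular for $t\neq0$, such that $\C[\g]$ is not free over $\lim_{t\to0}\F_{a(t)}$. There is a nilpotent element $a$ of $\g=\mathfrak{so}_{10}(\C)$ such that $\C[\g]$ is not free over $\F_a$.
\end{prop}

Our method resembles an idea of Crooks and R\"oser \cite{CR}. They place $x$ and $a$ in a common parabolic subalgebra and use the fact that invariant polynomials do not see its nilpotent radical. This reduces part of a Mishchenko--Fomenko fibre to a Levi subalgebra. They also show that there are \textit{exotic} components, which no proper parabolic subalgebra containing $a$ can reach. We let the subalgebra depend rationally on the parameter of the pencil $x+\lambda a$. Every point of the zero-fibre is then reached. What passes to the Levi subalgebra is no longer the component itself, but the restriction to it of the Kirillov--Kostant form $\omega$. The precise meaning of $\omega(x)$ in the next result is given in Section \ref{Subsection: omega}.

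\begin{thm}\label{Theorem: Descent intro}
Let $s\in\g$ be semisimple, and let $x_{\lf}$ denote the projection of $x$ onto $\lf=\g_s$. On the zero-fibre of $\F_s$, both $x$ and $x_{\lf}$ are nilpotent and $\omega(x)=\omega(x_{\lf})$.
\end{thm}

Unlike a bound on dimensions, this identity can be iterated along a chain of Levi subalgebras. The same method gives equidimensionality for two families of subalgebras introduced by Panyushev and Yakimova (see Section \ref{Subsection: Other}).

Reduction to a Borel subgroup along a curve is also the basis of Ginzburg's proof \cite{Ginzburg} that the global nilpotent cone is Lagrangian, a theorem of Laumon \cite{Laumon} and Faltings \cite{Faltings}. We borrow from that argument. In particular, Corollary \ref{Corollary: Additivity} is a form of the parabolic version \cite{BKV} of their theorem, for a projective line with three marked points. Flag varieties were applied to a single step of the Gelfand--Zeitlin chain by Colarusso and Evens \cite{CE}. We do not use the theorems of Ovsienko and Moreau, whose freeness statements become special cases.

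\subsection{Organization}
Section \ref{Section: Foundations} fixes conventions, proves two normal form lemmas, and develops the properties of $\omega$. Section \ref{Section: Generalities} reduces freeness to a bound on the zero-fibre, and introduces a class of subalgebras covering both kinds of degeneration. Section \ref{Section: Pencils} studies $\omega$ along a pencil and proves Theorem \ref{Theorem: Descent intro}.

Theorems \ref{Theorem: Limits}--\ref{Theorem: Shifts} are proved in Section \ref{Section: Flatness}. Section \ref{Section: Examples} contains examples, two of which make up the proof of Proposition \ref{Proposition: Sharp}. A list of recurring notation comes at the end.

\section{Lie-theoretic foundations}\label{Section: Foundations}

\subsection{Conventions}
Throughout, $\g$ is a complex semisimple Lie algebra of rank $r$, with adjoint group $G$ and Killing form $\langle\cdot,\cdot\rangle$. We fix a Borel subalgebra $\bb=\h\oplus\uu$ with Cartan subalgebra $\h$, nilpotent radical $\uu=\bb^{\perp}$, and Borel subgroup $B$. Thus $b=\dim\bb=\frac12(\dim\g+r)$. The Killing form identifies $\C[\g]$ with the Poisson algebra $\mathrm{Sym}(\g)=\operatorname{gr}U(\g)$. Let
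$$F=(f_1,\ldots,f_r):\g\to\C^r$$
be given by homogeneous free generators of $\C[\g]^G$, so that $\N:=F^{-1}(0)$ is the nilpotent cone.

Suppose that $L\subseteq G$ is a connected reductive subgroup with Lie algebra $\lf$. The Killing form is non-degenerate on $\lf$, and we write $x_{\lf}$ for the orthogonal projection of $x\in\g$ onto $\lf$. Pulling back along this projection gives the Poisson inclusion $\mathrm{Sym}(\lf)\subseteq\mathrm{Sym}(\g)$. The variety $\N\cap\lf$ is a finite union of $L$-orbits and has dimension $\dim\lf-\rk(\lf)$.

All fields and rings contain $\C$. We write $X(R)$ for the $R$-points of a complex variety $X$, so that $\g(R)=\g\otimes R$. The following elementary fact is used several times.
\begin{equation}\label{Equation: Complex points}
\parbox{0.85\textwidth}{If a complex algebraic group $Q$ has finitely many orbits on $X$ and $E$ is an algebraically closed field, then every $Q(E)$-orbit in $X(E)$ meets $X(\C)$.}
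\end{equation}

The \textit{asymptotic cone} of a subvariety $Y\subseteq\g$ is the zero set of the top-degree parts of the polynomials vanishing on $Y$. It has the same dimension as $Y$, and it lies in every closed cone containing $Y$.

\subsection{Two normal forms}
Invariant polynomials are constant on each coset $h+\uu$, $h\in\h$ (see \cite[Lemma 2.1]{CR} or \cite[Corollary 3.1.43]{CG}). We need the converse over a field that is not algebraically closed.

\begin{lem}\label{Lemma: Borel}
Let $E$ be a field, and suppose that $x\in\g(E)$ and $h\in\h(E)$ satisfy $F(x)=F(h)$. Then
$$x=\Ad_g(h+u)\quad\text{for some }g\in G(E)\text{ and }u\in\uu(E).$$
If $E$ is algebraically closed, one can take $u\in\uu(\C)$. If $E$ is the fraction field of a discrete valuation ring $R$, one can take $g\in G(R)$.
\end{lem}

\begin{proof}
The roots vanishing on $h$ determine a Levi subgroup $L\subseteq G$, whose extension to $E$ is the stabilizer of $h$. Let $x=x_s+x_n$ be the Jordan decomposition, which is defined over $E$. Since $F(x_s)=F(h)$, the element $x_s$ is conjugate to $h$ over an algebraic closure of $E$. It thus defines an $E$-point of $G/L$. The map $G\to G/L$ has a section over the image of the big cell, so it is Zariski-locally trivial and our point lifts to $G(E)$. We may therefore assume that $x_s=h$, in which case $x_n\in\lf(E)$.

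By the Jacobson--Morozov theorem over $E$, the element $x_n$ lies in the nilpotent radical of a parabolic subalgebra of $\lf(E)$. That subalgebra is an $E$-point of a partial flag variety of $L$, and this point likewise lifts to $L(E)$. Hence $x_n$ is $L(E)$-conjugate to an element of $(\lf\cap\uu)(E)$, proving the first assertion. If $E$ is algebraically closed, \eqref{Equation: Complex points} shows that $x_n$ is $L(E)$-conjugate to a complex point, and so to a complex point of $\lf\cap\uu$.

Finally, $G/B$ is proper and $G\to G/B$ is locally trivial, so that $G(E)=G(R)B(E)$. The last assertion follows because $B(E)$ preserves $h+\uu(E)$.
\end{proof}

The second normal form is the usual formal block diagonalization.

\begin{lem}\label{Lemma: Block}
Let $s\in\g$ be semisimple with centralizer $\lf$, let $E$ be a field, and let $x\in\g(E)$. There exist $g\in G(E[[t]])$ and $y\in\lf(E[[t]])$ such that
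$$s+tx=\Ad_g(s+ty),\qquad g(0)=1,\qquad y(0)=x_{\lf}.$$
If $F(s+tx)=F(s)$, then $y$ is nilpotent.
\end{lem}

\begin{proof}
We have $\g=[\g,s]\oplus\lf$, so the action map $G\times\lf\to\g$ is smooth at $(1,s)$. The arc $s+tx$ therefore lifts to an arc $(g,s+ty)$ through $(1,s)$. Comparing coefficients of $t$ gives $x-y(0)\in[\g(E),s]=\lf^{\perp}(E)$, so $y(0)=x_{\lf}$.

Now assume that $F(s+tx)=F(s)$, so that $\ad_{s+ty}$ and $\ad_s$ have the same characteristic polynomial. Let $\nu$ be an eigenvalue of $\ad_y$. Since $\ad_y$ commutes with $\ad_s$, the product $t\nu$ is a difference of two eigenvalues of $\ad_s$. Hence $t\nu\in\C$. As $\nu$ is integral over $E[[t]]$, we must have $\nu=0$.
\end{proof}

\subsection{The Kirillov--Kostant form over a differential field}\label{Subsection: omega}
Our pencils meet several adjoint orbits, and it is convenient to treat their symplectic forms all at once. By a \textit{differential field} we mean a field $E$ with two $\C$-linear derivations $\partial_1,\partial_2$, which need not commute. They act on $\g(E)$ coefficientwise and extend uniquely to algebraic extensions of $E$. An element killed by both is called \textit{constant}. The example to keep in mind is the function field of a variety, equipped with two rational vector fields.

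\begin{defn}
Call $x\in\g(E)$ \textit{isospectral} if there exist $\xi_1,\xi_2\in\g(E)$ with $\partial_ix=[\xi_i,x]$. In this case, set
$$\omega(x):=\langle x,[\xi_1,\xi_2]\rangle\in E.$$
Call $x$ \textit{split} if $F(x)=F(h)$ for some constant $h\in\h(E)$.
\end{defn}

Invariance of the Killing form shows $\omega(x)$ to be independent of the choice of $\xi_1$ and $\xi_2$. The equations for the $\xi_i$ are linear, so neither isospectrality nor $\omega(x)$ changes under an extension of differential fields. We also have $\omega(cx)=c\,\omega(x)$ for every constant $c\in E$. Nilpotent elements are split.

\begin{lem}\label{Lemma: Gauge}
Let $y\in\g(E)$ be isospectral, let $g\in G(E)$, and set $\theta_i:=g^{-1}\partial_ig\in\g(E)$. Then $\Ad_g(y)$ is isospectral, and
\begin{equation}\label{Equation: Gauge}
\omega(\Ad_g(y))=\omega(y)+\langle y,[\theta_1,\theta_2]\rangle+\langle\theta_1,\partial_2y\rangle-\langle\theta_2,\partial_1y\rangle.
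\end{equation}
\end{lem}

\begin{proof}
If $\partial_iy=[\eta_i,y]$, then $\partial_i\Ad_g(y)=\Ad_g([\theta_i+\eta_i,y])$. The left hand side of \eqref{Equation: Gauge} is thus $\langle y,[\theta_1+\eta_1,\theta_2+\eta_2]\rangle$. Expand this and use $\langle y,[\theta_i,\eta_j]\rangle=\langle\theta_i,\partial_jy\rangle$.
\end{proof}

The next result restates the classical fact that $h+\uu$ meets each adjoint orbit in an isotropic subvariety (cf. \cite[Theorem 3.3.7]{CG}).

\begin{prop}\label{Proposition: Formula}
Every split element $x\in\g(E)$ is isospectral. If $x=\Ad_g(h+u)$ with $g\in G(E)$, $u\in\uu(E)$, and $h\in\h(E)$ constant, then
\begin{equation}\label{Equation: Formula}
\omega(x)=\langle h+u,[\theta_1,\theta_2]\rangle+\langle\theta_1,\partial_2u\rangle-\langle\theta_2,\partial_1u\rangle,\qquad\theta_i=g^{-1}\partial_ig.
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{Lemma: Borel} and \ref{Lemma: Gauge}, it suffices to show that $y:=h+u$ is isospectral with $\omega(y)=0$. We may take $E$ to be algebraically closed. Lemma \ref{Lemma: Borel} then gives $y=\Ad_{g'}(y_0)$, where $g'\in G(E)$ and $y_0\in h+\uu(\C)$. The element $y_0$ is constant, so $y$ is isospectral and $\omega(y_0)=0$.

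Conjugation by $B(E)$ preserves $h+\uu(E)$ and does not change $\omega$ there. Indeed, each of the last three terms of \eqref{Equation: Gauge} then pairs an element of $\bb(E)$ with one of $\uu(E)$. Conjugation by $G(\C)$ never changes $\omega$. Use the Bruhat decomposition to write $g'=b_1wb_2$, with $b_1,b_2\in B(E)$ and $w\in G(\C)$. We obtain
$$\omega(y)=\omega(\Ad_{b_1}^{-1}(y))=\omega(\Ad_{wb_2}(y_0))=\omega(\Ad_{b_2}(y_0))=\omega(y_0)=0.\qedhere$$
\end{proof}

Formula \eqref{Equation: Formula} involves no inverse of $\ad_x$. It therefore controls $\omega$ even where $x$ falls into a smaller orbit.

\begin{cor}\label{Corollary: Specialization}
Let $E$ be the fraction field of a discrete valuation ring $R$ that is stable under $\partial_1$ and $\partial_2$. If $x\in\g(R)$ is split, then $\omega(x)\in R$. If the maximal ideal of $R$ is also stable, then the reduction $\overline{x}$ is split over the residue field, and $\omega(\overline{x})$ is the reduction of $\omega(x)$.
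\end{cor}

\begin{proof}
Use Lemma \ref{Lemma: Borel} to write $x=\Ad_g(h+u)$ with $g\in G(R)$ and $h$ constant. Then $h$, $u$, $\theta_1$, and $\theta_2$ lie in $\g(R)$, and \eqref{Equation: Formula} gives $\omega(x)\in R$. If the maximal ideal is stable, reduction commutes with the derivations. We then apply \eqref{Equation: Formula} to $\overline{x}=\Ad_{\overline{g}}(\overline{h}+\overline{u})$.
\end{proof}

Identities for $\omega$ give bounds on dimensions in the following way.

\begin{lem}\label{Lemma: Half}
For $j=1,\ldots,m$, let $L_j\subseteq G$ be a connected reductive subgroup and $C_j\subseteq\N\cap\lf_j$ an $L_j$-stable subvariety. Let $Y\subseteq C_1\times\cdots\times C_m$ be a subvariety such that $\sum_j\omega(x_j)=0$ for every differential field $E$ and every $(x_1,\ldots,x_m)\in Y(E)$. Then $\dim Y\leq\frac12\sum_j\dim C_j$.
\end{lem}

\begin{proof}
We may assume that $Y$ is irreducible and that each $C_j$ is a single orbit. Let $E=\C(Y)$, and let $(x_1,\ldots,x_m)\in Y(E)$ be the generic point. The map $\partial\mapsto(\partial x_1,\ldots,\partial x_m)$ embeds the $E$-vector space $\mathrm{Der}_{\C}(E)$, of dimension $\dim Y$, into $\bigoplus_j[\lf_j(E),x_j]$. The latter space has dimension $\sum_j\dim C_j$ and is symplectic for the sum of the Kirillov--Kostant forms. Our hypothesis, applied to each pair of derivations of $E$, says that the image is isotropic.
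\end{proof}

\section{Generalities on Poisson-commutative subalgebras}\label{Section: Generalities}

\subsection{Zero-fibres and freeness}
Let $\F\subseteq\C[\g]$ be a finitely generated graded subalgebra, with ideal $\F_+$ spanned by its homogeneous elements of positive degree. The \textit{zero-fibre} $Z(\F)\subseteq\g$ is the zero set of $\F_+$. The following lemma is standard (cf. \cite{Kostant,FutornyOvsienko}).

\begin{lem}\label{Lemma: Zero-fibre}
Assume that $\dim Z(\F)+\trdeg\F\leq\dim\g$. Then equality holds, and we have the following.
\begin{itemize}
\item[(i)] The map $\g\to\Spec\F$ is surjective, with fibres of pure dimension $\dim Z(\F)$.
\item[(ii)] The $\F$-module $\C[\g]$ is free if and only if $\F$ is a polynomial algebra. In this case, homogeneous free generators of $\F$ form a regular sequence, and $U(\g)$ is free on either side over every subalgebra $\A$ with $\operatorname{gr}\A=\F$.
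\end{itemize}
\end{lem}

\begin{proof}
Put $d=\trdeg\F$. Each component of a non-empty fibre has dimension at least $\dim\g-d$. Its asymptotic cone lies in $Z(\F)$, so its dimension is at most $\dim Z(\F)$. This gives the equality and the statement on dimensions. Now choose a $d$-dimensional linear subspace $S\subseteq\g$ with $S\cap Z(\F)=\{0\}$. By the graded Nakayama lemma, $S\to\Spec\F$ is finite. Its image is closed and $d$-dimensional, and hence is all of $\Spec\F$.

If $\F$ is polynomial, then its $d$ homogeneous generators cut out a set of codimension $d$. They thus form a regular sequence, which makes $\C[\g]$ a free $\F$-module with a homogeneous basis. Lifts of this basis form a basis of $U(\g)$ over $\A$, on either side. Conversely, if $\C[\g]$ is flat over $\F$, then the localization of $\F$ at $\F_+$ is regular by \cite[Theorem 23.7]{Matsumura}. A connected graded algebra with this property is polynomial.
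\end{proof}

Transcendence degrees will be bounded through \cite[Proposition 1.1]{MY}. It states that if $\q\subseteq\g$ is a Lie subalgebra and $\F\subseteq\C[\g]^{\q}$ is Poisson-commutative, then
\begin{equation}\label{Equation: Trdeg}
\trdeg\F\leq b-\tfrac12(\dim\q-\operatorname{ind}\q).
\end{equation}
Here $\operatorname{ind}\q$ is the index of $\q$, which equals the rank if $\q$ is reductive.

\subsection{Isotropic subalgebras}

\begin{defn}
A finitely generated, graded, Poisson-commutative subalgebra $\F\subseteq\C[\g]$ is \textit{isotropic} if it contains $\C[\g]^G$, and if $\omega(x)=0$ for every differential field $E$ and every $x\in Z(\F)(E)$.
\end{defn}

\begin{prop}\label{Proposition: Isotropic}
An isotropic subalgebra $\F$ satisfies the hypothesis of Lemma \ref{Lemma: Zero-fibre}, with $\trdeg\F=b$. For each adjoint orbit $\Orb$, the non-empty fibres of $\Orb\to\Spec\F$ have pure dimension $\frac12\dim\Orb$.
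\end{prop}

\begin{proof}
Lemma \ref{Lemma: Half} gives $\dim Z(\F)\leq\frac12\dim\N=\dim\g-b$, while \eqref{Equation: Trdeg} gives $\trdeg\F\leq b$. Lemma \ref{Lemma: Zero-fibre} now yields the first assertion.

Let $Y$ be a component of a fibre of $\Orb\to\Spec\F$. The functions in $\F$ Poisson-commute on the symplectic variety $\Orb$, so the image of $\Orb$ has dimension at most $\frac12\dim\Orb$. Hence $\dim Y\geq\frac12\dim\Orb$. On the other hand, the asymptotic cone of $Y$ lies in $Z(\F)\cap C$, where $C:=\N\cap\overline{\C^{\times}\Orb}$. The set $C$ is a finite union of orbits, each of dimension at most $\dim\Orb$. Lemma \ref{Lemma: Half} gives $\dim Y\leq\frac12\dim C\leq\frac12\dim\Orb$.
\end{proof}

\subsection{Shift sequences}

\begin{defn}
A \textit{shift sequence} is a tuple $\ba=(a_0,\ldots,a_k)$ of commuting elements of $\g$ such that $a_0,\ldots,a_{k-1}$ are semisimple.
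\end{defn}

A shift sequence determines a chain of subalgebras
$$\lf_0:=\g,\qquad\lf_{j+1}:=\lf_j\cap\g_{a_j},\qquad\g_{\ba}:=\lf_{k+1}.$$
For $j\leq k$, the subalgebra $\lf_j$ contains $a_j$ and belongs to a Levi subgroup $L_j$. Let $\F_{\ba}\subseteq\C[\g]$ be generated by the functions
$$x\mapsto f(x_{\lf_j}+\lambda a_j),\qquad 0\leq j\leq k,\quad f\in\C[\lf_j]^{L_j},\quad\lambda\in\C.$$
For fixed $j$, these generate the Mishchenko--Fomenko subalgebra of $\mathrm{Sym}(\lf_j)$ associated with $a_j$. That subalgebra is finitely generated, graded, and Poisson-commutative \cite{MF}, and it Poisson-commutes with $\mathrm{Sym}(\lf_{j+1})$. It follows that $\F_{\ba}$ is a finitely generated, graded, Poisson-commutative subalgebra of $\C[\g]^{\g_{\ba}}$. Its zero-fibre is defined by the identities
\begin{equation}\label{Equation: Zero-fibre}
f(x_{\lf_j}+\lambda a_j)=f(\lambda a_j),\qquad 0\leq j\leq k,\quad f\in\C[\lf_j]^{L_j},
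\end{equation}
between polynomials in $\lambda$. These include $F(x_{\lf_j}+\lambda a_j)=F(\lambda a_j)$.

Taking $k=0$ gives the algebra $\F_a$ of an arbitrary $a\in\g$. Limit subalgebras arise as follows. The Hilbert series of $\F_a$ is the same for all regular $a$, so one can take limits degree by degree in Grassmannians. Shuvalov \cite{Shuvalov} computed the result.

\begin{thm}[Shuvalov]\label{Theorem: Shuvalov}
Let $a_0,\ldots,a_k\in\h$ have common centralizer $\h$, and put $a(t)=a_0+ta_1+\cdots+t^ka_k$. Then $\lim_{t\to0}\F_{a(t)}=\F_{\ba}$, and this is a polynomial algebra in $b$ variables.
\end{thm}

The \textit{limit subalgebras} of this paper are precisely the algebras in Theorem \ref{Theorem: Shuvalov}.

\section{The symplectic form along a pencil}\label{Section: Pencils}
Let $E$ be a differential field. We extend its derivations to $E(\lambda)$ by declaring $\lambda$ to be constant. Setting $t=\lambda^{-1}$, we extend them coefficientwise to the larger field $E((t))$.

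\subsection{Polynomial families}

\begin{prop}\label{Proposition: Polynomial}
Suppose that $X=x_0+\lambda x_1+\cdots+\lambda^dx_d$, with all $x_j\in\g(E)$, is split over $E(\lambda)$. Then $\omega(X)$ is a polynomial in $\lambda$ of degree at most $d$. Its value at each $c\in\C$ is $\omega(X(c))$, and its coefficient of $\lambda^d$ is $\omega(x_d)$.
\end{prop}

\begin{proof}
The derivations preserve $E[\lambda]$, and hence its localization at each maximal ideal. By Corollary \ref{Corollary: Specialization}, $\omega(X)$ lies in all of these localizations. Thus $\omega(X)\in E[\lambda]$. For $c\in\C$, the ideal $(\lambda-c)$ is stable under the derivations, and the same corollary gives the value at $c$. Finally, $t^dX\in\g(E[[t]])$ is split and reduces to $x_d$. Hence $t^d\omega(X)=\omega(t^dX)$ lies in $E[[t]]$ and has constant term $\omega(x_d)$.
\end{proof}

\begin{cor}\label{Corollary: Additivity}
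If $x,y\in\g(E)$ and $x+\lambda y$ is nilpotent over $E(\lambda)$, then $\omega(x+y)=\omega(x)+\omega(y)$.
\end{cor}

\begin{proof}
Proposition \ref{Proposition: Polynomial} gives $\omega(x+\lambda y)=\omega(x)+\lambda\,\omega(y)$, and it allows us to put $\lambda=1$.
\end{proof}

\subsection{Descent to a Levi subalgebra}
We now prove Theorem \ref{Theorem: Descent intro}, in the following precise form.

\begin{thm}\label{Theorem: Descent}
Let $s\in\g$ be semisimple with centralizer $\lf$, and let $x\in\g(E)$ satisfy $F(x+\lambda s)=F(\lambda s)$. Then $x$ and $x_{\lf}$ are nilpotent, and $\omega(x)=\omega(x_{\lf})$.
\end{thm}

\begin{proof}
Putting $\lambda=0$ shows that $x$ is nilpotent. The element $x+\lambda s$ is split, as $s$ is $G$-conjugate to a point of $\h$. By Proposition \ref{Proposition: Polynomial},
$$P:=\omega(x+\lambda s)$$
is a polynomial in $\lambda$ with $P(0)=\omega(x)$. We compute its behaviour at infinity.

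Homogeneity gives $F(s+tx)=F(s)$. Write $s+tx=\Ad_g(s+ty)$ as in Lemma \ref{Lemma: Block}. Then $y$ is nilpotent, and so is $y(0)=x_{\lf}$. Corollary \ref{Corollary: Specialization} yields
\begin{equation}\label{Equation: Step one}
\omega(y)\in\omega(x_{\lf})+tE[[t]].
\end{equation}

By \eqref{Equation: Complex points}, $y$ is conjugate under the Levi subgroup $L$ to a complex point, over an algebraic closure of $E((t))$. The linear equations $\partial_iy=[\eta_i,y]$ therefore have solutions $\eta_i\in\lf(E((t)))$. Since $s$ is central in $\lf$, we have $\partial_i(s+ty)=[\eta_i,s+ty]$ and $\langle s,[\eta_1,\eta_2]\rangle=0$. Hence $\omega(s+ty)=t\,\omega(y)$, and Lemma \ref{Lemma: Gauge} gives
$$tP=\omega(s+tx)=t\,\omega(y)+\langle s+ty,[\theta_1,\theta_2]\rangle+t\langle\theta_1,\partial_2y\rangle-t\langle\theta_2,\partial_1y\rangle.$$
As $g(0)=1$, each $\theta_i=g^{-1}\partial_ig$ is divisible by $t$. The last three terms thus lie in $t^2E[[t]]$. Together with \eqref{Equation: Step one}, this shows that
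$$P\in\omega(x_{\lf})+tE[[t]].$$
But $P$ is a polynomial in $\lambda=t^{-1}$. It must therefore equal $\omega(x_{\lf})$ identically, and evaluating at $\lambda=0$ finishes the proof.
\end{proof}

\begin{cor}\label{Corollary: Chain}
Let $\ba=(a_0,\ldots,a_k)$ be a shift sequence, and let $x\in Z(\F_{\ba})(E)$. For each $j\leq k$, the element $x_{\lf_j}$ is nilpotent and $\omega(x_{\lf_j})=\omega(x)$. If $a_k$ is semisimple, this also holds for $j=k+1$.
\end{cor}

\begin{proof}
The case $j=0$ follows from \eqref{Equation: Zero-fibre}. If $a_j$ is semisimple, then the projection of $x_{\lf_j}$ onto $\g_{a_j}$ is $x_{\lf_{j+1}}$, because $\ad_{a_j}$ preserves $\lf_j$. By \eqref{Equation: Zero-fibre}, we may apply Theorem \ref{Theorem: Descent} to $a_j$ and $x_{\lf_j}$. This takes us from $j$ to $j+1$.
\end{proof}

\section{Flatness and its consequences}\label{Section: Flatness}

\subsection{Limit subalgebras}

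\begin{thm}\label{Theorem: Limits isotropic}
Every limit subalgebra is isotropic.
\end{thm}

\begin{proof}
Write the subalgebra as $\F_{\ba}$, with all $a_j\in\h$ and $\lf_{k+1}=\h$. Let $x\in Z(\F_{\ba})(E)$. Corollary \ref{Corollary: Chain} says that $x_{\h}$ is nilpotent and that $\omega(x)=\omega(x_{\h})$. A nilpotent element of $\h(E)$ is zero, so $\omega(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Theorem: Limits} and \ref{Theorem: Orbits}]
Theorem \ref{Theorem: Limits isotropic} and Proposition \ref{Proposition: Isotropic} give Theorem \ref{Theorem: Orbits}, and show that Lemma \ref{Lemma: Zero-fibre} applies. Limit subalgebras are polynomial by Theorem \ref{Theorem: Shuvalov}, so part (ii) of that lemma gives Theorem \ref{Theorem: Limits}.
\end{proof}

\subsection{Simple modules with a given character}
Theorem \ref{Theorem: Finiteness} follows from Theorems \ref{Theorem: Shuvalov} and \ref{Theorem: Limits isotropic} and the next result.

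\begin{thm}\label{Theorem: Length}
Let $\F$ be an isotropic subalgebra that is a polynomial algebra, and let $\A$ be a quantization of $\F$. There is a constant $C$, depending only on $\F$, with the following property. For every maximal ideal $\m\subseteq\A$, the module $M:=U(\g)/U(\g)\m$ is non-zero and has length at most $C$. Consequently, $1\leq\sum_V\dim V^{\m}\leq C$, where $V$ runs over the simple $\g$-modules.
\end{thm}

\begin{proof}
Since $U(\g)$ is a free right $\A$-module, $M=U(\g)\otimes_{\A}\A/\m$ is non-zero.

Put $n=\dim(G/B)$, and let $\mu:T^*(G/B)\to\N$ be the Springer resolution. Its fibres over a nilpotent orbit $\Orb$ have dimension $n-\frac12\dim\Orb$ (see \cite[Section 3.3]{CG}). Let $\Lambda\subseteq T^*(G/B)$ be the subscheme defined by $\mu^*(\F_+)$. Proposition \ref{Proposition: Isotropic} gives $\dim(Z(\F)\cap\Orb)\leq\frac12\dim\Orb$ for every $\Orb$, so $\dim\Lambda\leq n$. Let $C$ be the sum of the multiplicities of the $n$-dimensional components of $\Lambda$.

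The algebra $\A$ is finitely generated, so $\A/\m=\C$ and $\m$ determines a central character $\chi$. By Beilinson and Bernstein \cite{BB}, a dominant weight representing $\chi$ gives a sheaf $\D$ of twisted differential operators on $G/B$ with two properties: $\Gamma(\D)=U(\g)/U(\g)\ker(\chi)$, and $\Gamma$ is exact on coherent $\D$-modules. Set $\mathcal{M}:=\D/\D\m$. Exactness gives $\Gamma(\mathcal{M})=M$. It also gives $\Gamma(\D M')=M'$ for each submodule $M'\subseteq M$, as one sees by choosing finitely many generators of $M'$. The length of $M$ is therefore at most that of $\mathcal{M}$.

Every homogeneous element of $\F_+$ is the symbol of an element of $\m$. Hence $\operatorname{gr}\mathcal{M}$ is a quotient of the structure sheaf of $\Lambda$. It follows that $\mathcal{M}$ is holonomic, and that its characteristic cycle has total multiplicity at most $C$. Each composition factor contributes at least $1$ to this total, so $\mathcal{M}$ has length at most $C$.

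Finally, $V^{\m}=\mathrm{Hom}_{\g}(M,V)$, and $\mathrm{End}_{\g}(V)=\C$ for simple $V$. Thus $\sum_V\dim V^{\m}$ is the length of the largest semisimple quotient of $M$.
\end{proof}

\subsection{Arbitrary shifts}
We now allow the last entry of a shift sequence to be any element. The following observation of Borho and Kraft \cite{BK} lets us replace it with a nilpotent one.

\begin{lem}\label{Lemma: Borho-Kraft}
Let $L\subseteq G$ be a Levi subgroup and $a\in\lf$. The cone $C:=\overline{\C^{\times}La}$ contains a nilpotent element $e$ with $\dim Le=\dim La$.
\end{lem}

\begin{proof}
We may assume that $a$ is not nilpotent, so that $f_i(a)\neq0$ for some $i$. The function $f_i$ is constant on $La$ but not on $C$, whence $\dim C=\dim La+1$. On $C$, each $f_j^{\deg f_i}$ is a scalar multiple of $f_i^{\deg f_j}$. It follows that $C\cap\N=C\cap f_i^{-1}(0)$. This set contains $0$, and so has dimension $\dim La$. It is a finite union of $L$-orbits, one of which must have this dimension.
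\end{proof}

\begin{thm}\label{Theorem: Sequences}
For every shift sequence $\ba$, we have
$$\dim Z(\F_{\ba})=\tfrac12(\dim\g+\dim\g_{\ba})-r\quad\text{and}\quad\trdeg\F_{\ba}=\tfrac12(\dim\g-\dim\g_{\ba})+r.$$
In particular, Lemma \ref{Lemma: Zero-fibre} applies to $\F_{\ba}$.
\end{thm}

\begin{proof}
The two right hand sides add up to $\dim\g$. By Lemma \ref{Lemma: Zero-fibre}, it suffices to show that they are upper bounds. Write $\lf=\lf_k$ and $L=L_k$. The algebra $\g_{\ba}$ is the centralizer of $a_k$ in the reductive Lie algebra $\lf$ of rank $r$. Its index is therefore $r$, by Elashvili's conjecture as proved in \cite{Yakimova,deGraaf,CMindex}. The bound on $\trdeg\F_{\ba}$ now follows from \eqref{Equation: Trdeg}.

For $y\in\lf$, let $Z_y$ be the zero-fibre attached to the shift sequence $(a_0,\ldots,a_{k-1},y)$. By \eqref{Equation: Zero-fibre}, the pairs $(x,y)$ with $x\in Z_y$ form a closed subset of $\g\times\lf$. Each $Z_y$ is a cone, so $y\mapsto\dim Z_y$ is upper semicontinuous. We also have $Z_{c\,\Ad_l(y)}=\Ad_l(Z_y)$ for all $c\in\C^{\times}$ and $l\in L$. Applying Lemma \ref{Lemma: Borho-Kraft} to $a_k$, we obtain a nilpotent element $e\in\lf$ with
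$$\dim Z(\F_{\ba})\leq\dim Z_e\quad\text{and}\quad\dim Le=\dim\lf-\dim\g_{\ba}.$$

Consider the variety
$$Y:=\{(x,\,y,\,-x_{\lf}-y):y\in Le,\ x\in Z_y\},$$
which has dimension $\dim Z_e+\dim Le$. At each of its points, \eqref{Equation: Zero-fibre} shows $x$ and $x_{\lf}+\lambda y$ to be nilpotent. In particular, $Y\subseteq\N\times Le\times(\N\cap\lf)$. For a point of $Y$ over a differential field, Corollaries \ref{Corollary: Additivity} and \ref{Corollary: Chain} give
$$\omega(x)+\omega(y)+\omega(-x_{\lf}-y)=\omega(x)-\omega(x_{\lf})=0.$$
Lemma \ref{Lemma: Half} then implies that
$$\dim Z_e+\dim Le\leq\tfrac12\big((\dim\g-r)+\dim Le+(\dim\lf-r)\big).$$
Substituting $\dim Le=\dim\lf-\dim\g_{\ba}$ gives $\dim Z_e\leq\frac12(\dim\g+\dim\g_{\ba})-r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Shifts}]
Parts (i) and (ii) follow from Lemma \ref{Lemma: Zero-fibre} and the case $k=0$ of Theorem \ref{Theorem: Sequences}. In types $A$ and $C$, the algebra $\F_a$ is polynomial for every $a$ by \cite{FutornyMolev,MY}. It remains to treat a semisimple element, which we may take to be $s\in\h$. Put $\lf=\g_s$, with Levi subgroup $L$.

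We first check that $\C[\lf]^L\subseteq\F_s$ (cf. \cite{Shuvalov}). Let $p\in\C[\lf]^L$ be homogeneous of degree $d$. The map $\Spec\C[\lf]^L\to\Spec\C[\g]^G$ is $\h/W_s\to\h/W$, where $W$ is the Weyl group and $W_s$ is the stabilizer of $s$. It is \'etale at the image of $s$. Hence there is an $f\in\C[\g]^G$ such that, for $y\in\lf$, the difference $f(s+y)-p(y)$ has only terms of degree greater than $d$. Lemma \ref{Lemma: Block} then gives
$$f(s+tx)\equiv t^dp(x_{\lf})\mod t^{d+1}.$$
Thus $x\mapsto p(x_{\lf})$ is a homogeneous component of $x\mapsto f(x+s)$, and so belongs to $\F_s$.

Now choose a regular $h\in\h$ and consider the limit subalgebra $\F_{(s,h)}$. It is generated by $\F_s$ and a Mishchenko--Fomenko subalgebra of $\lf$. The latter has $\frac12(\dim\lf+r)$ generators, $r$ of which lie in $\C[\lf]^L$. So $\F_{(s,h)}$ is generated over $\F_s$ by $\frac12(\dim\lf-r)$ elements. By Theorem \ref{Theorem: Sequences}, this number is the difference of the two transcendence degrees. It follows that $\F_{(s,h)}$ is a polynomial ring over $\F_s$. Since $\C[\g]$ is free over $\F_{(s,h)}$ by Theorem \ref{Theorem: Limits}, it is free over $\F_s$.
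\end{proof}

\subsection{Two further families}\label{Subsection: Other}
Panyushev and Yakimova construct Poisson-commutative subalgebras from other polynomial families in $\g$. Proposition \ref{Proposition: Polynomial} applies to these with little change.

Let $\sigma$ be an automorphism of $\g$ of finite order $m$, and fix a primitive $m$-th root of unity $\zeta$. Write $x=x_0+\cdots+x_{m-1}$ with $\sigma(x_j)=\zeta^jx_j$, and put $X=\sum_j\lambda^jx_j$. The coefficients of $F(X)$ generate a Poisson-commutative subalgebra $\F_{\sigma}$, whose elements are invariant under the fixed subalgebra $\g^{\sigma}$ (see \cite{PYperiodic}).

\begin{prop}
The algebra $\F_{\sigma}$ satisfies the hypothesis of Lemma \ref{Lemma: Zero-fibre}.
\end{prop}

\begin{proof}
Let $x\in Z(\F_{\sigma})(E)$, so that $X$ is nilpotent. Then $\omega(X)$ is a polynomial of degree less than $m$. It is invariant under $\lambda\mapsto\zeta\lambda$, since $X(\zeta\lambda)=\sigma(X(\lambda))$ and $\sigma$ preserves $\omega$. It is therefore independent of $\lambda$, and $\omega(x)=\omega(x_0)$. Applying Lemma \ref{Lemma: Half} to the pairs $(x,-x_0)\in\N\times(\N\cap\g^{\sigma})$ gives
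$$\dim Z(\F_{\sigma})\leq\dim\g-b+\tfrac12(\dim\g^{\sigma}-\rk(\g^{\sigma})).$$
Now add the inequality \eqref{Equation: Trdeg} for $\q=\g^{\sigma}$.
\end{proof}

Next let $\g=\q_1\oplus\q_2$ as vector spaces, where $\q_i$ is the Lie algebra of a closed subgroup $Q_i$ with finitely many orbits on $G/B$. Write $x=x_1+x_2$ with $x_i\in\q_i^{\perp}$. The Poisson-commutative subalgebra attached to this splitting in \cite{PYsplit} contains the coefficients of $F(x_1+\lambda x_2)$. The morphism it defines is the subject of \cite[Problem 2]{PYhoro}.

\begin{prop}
Every finitely generated, graded, Poisson-commutative subalgebra $\F\subseteq\C[\g]$ containing the coefficients of $F(x_1+\lambda x_2)$ is isotropic. In particular, $\g\to\Spec\F$ is surjective and equidimensional, and it is flat whenever $\F$ is polynomial.
\end{prop}

\begin{proof}
Putting $\lambda=1$ shows that $\C[\g]^G\subseteq\F$. Let $x\in Z(\F)(E)$, with $E$ algebraically closed. Corollary \ref{Corollary: Additivity} gives $\omega(x)=\omega(x_1)+\omega(x_2)$. By Lemma \ref{Lemma: Borel} and \eqref{Equation: Complex points}, we can write $x_1=\Ad_q(y)$ with $q\in Q_1(E)$ and $y\in\Ad_{g_0}(\uu(E))$ for some $g_0\in G(\C)$. Then $\omega(y)=0$ by \eqref{Equation: Formula}. Moreover, $y$ and $\partial_iy$ lie in $\q_1^{\perp}(E)$, while $q^{-1}\partial_iq\in\q_1(E)$. Hence $\omega(x_1)=0$ by \eqref{Equation: Gauge}, and likewise $\omega(x_2)=0$. The remaining claims follow from Proposition \ref{Proposition: Isotropic} and Lemma \ref{Lemma: Zero-fibre}.
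\end{proof}

\section{Examples}\label{Section: Examples}
The first example shows why the Borel subalgebra must move. The other two prove Proposition \ref{Proposition: Sharp}.

\subsection{The case $\g=\sln_3(\C)$}
Consider the nilpotent pencil
$$x+\lambda a=\begin{pmatrix}0&\lambda&0\\1&0&\lambda\\0&-1&0\end{pmatrix}.$$
It comes from \cite{CM}, and is used in \cite{CR} to exhibit an exotic component of $Z(\F_a)$. No proper parabolic subalgebra contains both $x$ and $a$. The pencil nevertheless acts on the standard basis of $\C(\lambda)^3$ by
$$e_1\mapsto e_2\mapsto\lambda e_1-e_3\mapsto0.$$
The Borel subalgebra given by Lemma \ref{Lemma: Borel} is the stabilizer of the flag $\langle\lambda e_1-e_3\rangle\subseteq\langle\lambda e_1-e_3,e_2\rangle$. It traces out a non-constant rational curve in $G/B$.

\subsection{The case $\g=\sln_4(\C)$}
Let $a=a(t)=e_{12}+te_{23}+e_{34}$, which is regular nilpotent for $t\neq0$, and put $\F=\lim_{t\to0}\F_{a(t)}$. The generators of $\F_{a(t)}$ in degrees $1$ and $2$ are
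$$\tr(ax),\quad t^{-1}\tr(a^2x),\quad t^{-1}\tr(a^3x),\quad\tr(x^2),\quad\tr(ax^2),\quad2\,\tr(a^2x^2)+\tr(axax).$$
At $t=0$, the first three become $x_{21}+x_{43}$, $x_{31}+x_{42}$, and $x_{41}$. Modulo these linear forms, the last three become
$$\tr(x^2),\qquad x_{21}(x_{11}+x_{22}-x_{33}-x_{44}),\qquad2x_{21}^2,$$
which are linearly independent. The six limits therefore form part of a minimal homogeneous generating set of $\F$.

Suppose that $\C[\g]$ were free over $\F$. Then $\F$ would be Noetherian, and hence finitely generated. Flatness would give the hypothesis of Lemma \ref{Lemma: Zero-fibre}, so our six polynomials would form a regular sequence. But they all vanish wherever the three linear forms, $x_{21}$, and $\tr(x^2)$ do. That locus has codimension at most $5$, a contradiction.

\subsection{The case $\g=\mathfrak{so}_{10}(\C)$}
Identify $\g$ with $\bigwedge^2\C^{10}$. Choose an isotropic subspace with basis $u_1,u_2,w_1,w_2$, a dual isotropic subspace with dual basis $u_1^*,u_2^*,w_1^*,w_2^*$, and an orthonormal basis $v_1,v_2$ of the orthogonal complement of their sum. Products below are exterior products. The invariants of $\g$ are generated by the Pfaffian $x^5$ and the functions $c_k(x)=(x^k,x^k)$, $1\leq k\leq4$, where $(\cdot,\cdot)$ is the induced bilinear form. Consider
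$$a=u_1v_1+u_2v_2+w_1w_2,$$
a nilpotent element of Jordan type $(3,3,2,2)$ with $a^4=0$ (cf. \cite{MY}). Let $p(x)$ be the coefficient of $u_1^*u_2^*$ in $x$, and let $q(x)$ be the coefficient of $u_1^*u_2^*w_1^*w_2^*$ in $x^2$.

The coefficient of $\lambda^3$ in $(x+\lambda a)^5$ is a non-zero multiple of $q$, so $q\in\F_a$. The coefficient of $\lambda^5$ in $c_4(x+\lambda a)$ is $48(a^3x,a^2x^2)$. Each monomial of $a^3x$ contains all six unstarred vectors. It can only pair with a monomial of $a^2x^2$ containing $v_1$, $v_2$, and all four starred vectors. In such a monomial, $x^2$ supplies the starred vectors and $a^2$ supplies $u_1v_1u_2v_2$. The coefficient is thus a non-zero multiple of $pq$, and $pq\in\F_a$.

The linear forms in $\F_a$ are spanned by $a^4x=0$ and the functions $(a^{k-1}x,a^k)$. These vanish for $k\geq2$, since every monomial of $a^{k-1}x$ then contains some $u_i$ or $w_i$, while $a^k$ contains no starred vector. As $p$ is not a multiple of $(x,a)$, we have $p\notin\F_a$. If $\C[\g]$ were free over $\F_a$, faithful flatness would give $\F_a\cap q\,\C[\g]=q\,\F_a$, and hence $p\in\F_a$. So $\g\to\Spec\F_a$ is equidimensional by Theorem \ref{Theorem: Shifts}, but $\C[\g]$ is not free over $\F_a$.

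\section*{Notation}
\begin{itemize}
\item $\g$, $G$, $r$ semisimple Lie algebra, its adjoint group, its rank
\item $\bb=\h\oplus\uu$ fixed Borel subalgebra; $b=\dim\bb$
\item $F:\g\to\C^r$ adjoint quotient; $\N=F^{-1}(0)$
\item $x_{\lf}$ orthogonal projection of $x$ onto $\lf$
\item $X(R)$ set of $R$-points of $X$
\item $(E,\partial_1,\partial_2)$ differential field
\item $\omega(x)$ Kirillov--Kostant pairing of $\partial_1x$ and $\partial_2x$
\item $\F_a$ Mishchenko--Fomenko subalgebra of $a\in\g$
\item $\ba$, $\lf_j$, $\g_{\ba}$ shift sequence, its chain of subalgebras, its common centralizer
\item $\F_{\ba}$ subalgebra attached to a shift sequence
\item $Z(\F)$ zero-fibre of a graded subalgebra $\F$
\item $\A$ quantization of $\F$
\item $V^{\m}$ vectors of $V$ annihilated by $\m$
\end{itemize}

\end{document}
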